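# Zero Temperature Hysteresis in the Random Field Ising Model on Hypercubic Lattices: departure from mean field behavior with increasing size $L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero temperature hysteresis loop of the random field Ising model on a periodic hypercubic lattice of side $L$ when the coordination number $z=2d$ tends to infinity. The limit depends on $L$ only through $\alpha=\lim \log^*L/d$. The magnetization reverses when the energy difference between the two mean field states equals the energy released at the spinodal of a mean field magnet with coupling $(1-\alpha)J$. The mean field loop, which is also the limit of Bethe lattices, is the case $\alpha=0$.

---

The slowly driven random field Ising model (RFIM) at $T=0$ is the standard setting for hysteresis in disordered magnets. It has been solved in mean field theory [1] and on Bethe lattices [2]. Illa, Shukla and Vives showed that the Bethe loop tends to the mean field loop as $z\to\infty$ [3], and the $1/z$ correction is known [4]. Hypercubic lattices are different, because rare droplets can grow there by a bootstrap mechanism [5]. Nandi, Biroli and Tarjus argued that such droplets reduce the mean field spinodal to a finite-size crossover in every dimension [6]. The switching field has been located rigorously for weak disorder in $d=2,3$ [7]. The closest earlier result is that of Koval and Peres [8], who found the critical density of majority bootstrap percolation on high-dimensional tori as a function of $\log^*L/d$. There the invading phase is fully occupied and has a sharp boundary. In the RFIM both phases are partially magnetized, the interface has an internal profile, and it meets permanent obstacles. Here we give (i) the limiting RFIM loop for every value of $\lim\log^*L/d$, (ii) a family of pinned interfaces that protects the metastable state in small systems, and (iii) a matching growth construction that destroys it in larger ones.

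Spins $S_x=\pm1$ occupy the torus $(\mathbb Z/L\mathbb Z)^d$. As in Ref. [3], each follows the local force $Jm_x+\sigma h_x+H$, where $m_x$ is the average of its $z$ neighbors and the $h_x$ are independent standard Gaussians. If $f_x=(1+m_x)/2$ is the fraction of up neighbors, the spin is up when $f_x\ge\theta_x$, with

$$\theta_x=\frac12-\frac{\sigma h_x+H}{2J}.\tag{1}$$

The ascending branch is the smallest stable configuration. It is reached from the all-down state by flipping unstable spins in any order, and it increases with $H$. The descending branch is the largest stable configuration, and follows by reversing $S$, $h$ and $H$.

Let $F$ be the distribution function of $\theta_x$. In terms of the normal distribution function $\Phi$, its inverse is

$$\Theta(u)=\frac12+\frac{\sigma\Phi^{-1}(u)-H}{2J}.\tag{2}$$

Mean field states are the roots of $\Theta(p)=p$. Call the smallest and largest $p_-$ and $p_+$. We fix $\sigma<\sigma_c=J\sqrt{2/\pi}$, so that there is a middle root $p_0$ whenever $|H|$ is below the spinodal field $H_{sp}$. Define

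$$G(H)=\int_{p_-}^{p_+}[u-\Theta(u)]\,du,\qquad \Delta(w)=\int_0^1\Big\{\max_{u'\le u}[\Theta(u')-wu']-[\Theta(u)-wu]\Big\}du.\tag{3}$$

The energy difference per spin between the two states is $4JG$. A mean field magnet with coupling $wJ$ releases $4J\Delta(w)$ per spin at its spinodal. The function $\Delta$ does not depend on $H$, vanishes for $w\le\sigma/\sigma_c$, and increases continuously beyond that value. On $[0,H_{sp}]$, $G$ increases from $0$ to $\Delta(1)$. Hence

$$G(H_\alpha)=\Delta(1-\alpha)\tag{4}$$

defines a unique $H_\alpha\in[0,H_{sp}]$. Let $\log^*L$ be the number of logarithms needed to bring $L$ below 1.

**Theorem.** *Let $d\to\infty$ with $L\ge d^5$ and $\log^*L/d\to\alpha\in[0,\infty]$. The magnetization on the ascending branch converges in probability to $2p_--1$ for $H<H_\alpha$, and to $2p_+-1$ for $H>H_\alpha$.*

Thus the mean field loop holds for all sizes with $\log^*L=o(d)$. It then narrows continuously and closes at $\alpha_c=1-\sigma/\sigma_c$. Expanding Eq. (2) about $u=1/2$ gives

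$$H_\alpha\simeq\frac{9J\sigma_c}{2\pi\sigma m_0}(\alpha_c-\alpha)^2\qquad(\alpha\uparrow\alpha_c),\tag{5}$$

where $m_0$ is the spontaneous mean field magnetization. As a check, apply Eq. (4) formally, on $[p,1]$, to thresholds equal to $0$ with probability $p$ and to $1/2$ otherwise. Then $G=p(1-p)/2$ and $\Delta=w(1-p)^2/2$, so $\alpha=(1-2p)/(1-p)$. This is the curve of Ref. [8].

The mechanism is that of Refs. [9]. A droplet grows by nucleation on its faces, these nuclei grow by nucleation on their own faces, and each stage costs one exponential in $L$. After $\alpha d$ stages a face retains the coupling $(1-\alpha)J$, while the energy difference between its two states is still $G$. The rest of the paper proves the theorem.

Throughout, $d$ is large and the constants $c,C$ do not depend on it. An event is *rare* if its probability is at most $e^{-cd}$. If $\{f_x>f\}$ is rare, then so is $\{f_x>F(f)+\delta\}$ for any $\delta>0$. Indeed, apart from a rare event only neighbors with $\theta_y\le f$ can be up, and Hoeffding's inequality bounds their number. The same holds with reversed inequalities. Iterating from $f=0$ and $f=1$ confines $f_x$ to $[p_--\delta,p_++\delta]$, and iterating from either side of $p_0$ selects one root. It therefore suffices to prove the following for $0<H<H_{sp}$.

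**(A)** If $G(H)<\Delta(1-\alpha)$, then $\{f_x>f^*\}$ is rare for some $f^*<p_0$.

**(B)** If $G(H)>\Delta(1-\alpha)$, then $\{f_x<f^*\}$ is rare for some $f^*>p_0$.

Fields $H\ge H_{sp}$ follow by monotonicity and the same iteration, as do fields $H\le0$ when $H_\alpha>0$. When $H_\alpha=0$ and $H<0$, bound the ascending branch by the descending one and apply (B) at $-H$.

We begin with (A). Choose $H'\in(H,H_{sp})$ and $\alpha'>\alpha$ with $G(H')<\Delta(1-\alpha')$. Put $5\delta=(H'-H)/2J$ and $r=\lfloor\alpha'd\rfloor$. For $0\le s\le\alpha'$ consider

$$\psi(u)=\Theta(u)-5\delta-a-(1-s)u .$$

Raise $a$ from the value at which $\psi(1/2)=0$ to the value at which the two lower zeros merge. The integral of $-\psi$ between the extreme zeros $u_-<u_+$ then increases from $0$ to $\Delta(1-s)$. Let $a(s)$ be the value at which it equals $G(H')$. Then $a(0)=0$, and differentiating the integral gives

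$$\frac{da}{ds}=\frac{u_-(s)+u_+(s)}2>\frac12 .\tag{6}$$

Put $u^*=u_-(\alpha')<1/2$. On $(0,1/2]$ the function $\psi$ is concave in $u$ and, by Eq. (6), decreasing in $s$. Therefore

$$\Theta(u)\ge a(s)+(1-s)u+5\delta\qquad\text{for }u\in[u_-(s),u^*]\cup[u_+(s),1).\tag{7}$$

The case $s=0$ shows that $u^*$, and hence $f^*=\Theta(u^*)$, lies in $(p_-,p_0)$.

Let $T_0=\lceil1/\delta\rceil$, $T=T_0^2$ and $R=T+1$. For a set $A$ of sites put $S^0=A\cup\{y:\theta_y\le f^*\}$. Let $S^{t+1}$ consist of those $y\in S^0$ for which the fraction of neighbors in $S^t$ is at least $\theta_y$. Say that $A$ *triggers* $x$ if more than a fraction $f^*$ of the neighbors of $x$ lie in $S^T$. This condition is increasing in $A$ and has range $R$. A finite set $W$ disjoint from $A$ is *grown on* $A$ if it can be listed so that each site is triggered by $A$ together with the earlier sites.

The set of sites with $f_x>f^*$ is grown on $\emptyset$. To see this, flip spins one at a time and let $A$ be that set just before a flip. After the flip, the up spins lie in $S^0$ and all meet their thresholds, so they lie in every $S^t$. Any site whose fraction now exceeds $f^*$ is thus triggered by $A$.

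The pinned interfaces are lexicographic half-spaces, which we call *staircases*. The staircase of depth $0$ is empty. Up to lattice symmetries, a staircase of depth $j$ is

$$\Lambda=\{x_1<0\}\cup(\{0\}\times\tilde\Lambda),$$

where $\tilde\Lambda$ has depth $j-1$ in the remaining coordinates. Let $\mathcal P_j$ be the class of intersections of staircases of depth at most $j$. Call a set $E$ *closed* if every site outside it has fewer than $\delta z$ neighbors in it.

**Lemma 1.** *Let $A\in\mathcal P_r$ and $x\notin A$. There is a rare event, "$x$ is a defect", depending on the fields within distance $R$ of $x$, outside which $A\cup E$ does not trigger $x$ for any closed $E\not\ni x$.*

*Proof.* Enlarge $A$ to a staircase $\Lambda\not\ni x$ of depth $j\le r$, in the standard position. Let $d\,s(y)$ be the number of leading zeros in $(y_1,\dots,y_j)$, and put $g(y)=\lfloor s(y)/\delta\rfloor$. Set $u^0=1$ on $\Lambda$ and $u^0=u^*$ elsewhere. Define

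$$u^t(y)=\max\{u_\pm(s(y)),\;u^0(y)-\delta\,(t-g(y)T_0)_+\},$$

with the upper sign on $\Lambda$.

Fix $y$ and $t\ge g(y)T_0$, and write $s=s(y)$. Along an axis $i$ with $(i-1)/d<g(y)\delta$, the two neighbors of $y$ have already reached the values $u_\pm((i-1)/d)$, one of each sign. By Eq. (6) these axes contribute at most $a(s)+O(1/d)$ to the neighbor average of $u^t$. There are at most $\delta d+1$ further axes with $i\le ds+1$. Along all remaining axes $u^t$ equals $u^t(y)$. Since $u^{t+1}\ge u^t-\delta$, Eq. (7) gives

$$\frac1z\sum_{y'\sim y}u^t(y')+2\delta\le\Theta(u^{t+1}(y)).\tag{8}$$

Call $x$ a defect if, for some $t\le T$ and some $y$ within distance $T$ of $x$, the fraction of neighbors $y'$ of $y$ with $\theta_{y'}\le\Theta(u^t(y'))$ exceeds its mean by $\delta$. This is rare by Hoeffding's inequality.

Suppose $x$ is not a defect, and form $S^t$ from $\Lambda\cup E$. By Eq. (8) and induction on $t$, every $y\in S^t\setminus E$ within distance $R-t$ of $x$ has $\theta_y\le\Theta(u^t(y))$. The margin $2\delta$ pays for the fluctuation and for the neighbors in $E$. Equation (8) at $t=T$, $y=x$ then shows that $x$ is not triggered. ∎

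A few bad regions can be buried under terraces at the cost of one unit of depth. The terraces play the role of the icebergs of Ref. [10].

**Lemma 2.** *Let $Y_1,\dots,Y_d$ be sets of at most $m$ integers each, and let $Y^\rho$ be the product of their $\rho$-neighborhoods. Let $\rho\ge b\ge1$ and $A\in\mathcal P_j$ with $j<d$. There is a set $A'$ with*

$$A\cup Y^\rho\subset A'\subset A\cup Y^{\rho'},\qquad \rho'=(20mb)^{j+1}\rho,$$

*that coincides in every cube of side $b$ with a member of $\mathcal P_{j+1}$.*

*Proof.* It suffices to treat one staircase $\Lambda$ and intersect afterwards. Let $Z_i(\rho)$ be the union of the blocks $[kb,(k+1)b)$ that meet the $\rho$-neighborhood of $Y_i$. Its maximal intervals are separated by at least $b$ sites. A product of such sets therefore meets a cube of side $b$ in a box, and boxes belong to $\mathcal P_1$. For $j=0$ take $A'=\prod_i Z_i(\rho)$.

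Now let $\Lambda=\{x_1<0\}\cup(\{0\}\times\tilde\Lambda)$. If $Z_1(\rho)$ misses $[0,b]$, add to $\Lambda$ the part of $\prod_i Z_i(\rho)$ with $x_1>b$. Otherwise let $k\le5m\rho$ be the right end of the maximal interval of $Z_1(\rho)$ that meets $[0,b]$, and put

$$C_n=\prod_{i\ge2}Z_i(\rho+2b(k-n)),\qquad 0\le n\le k .$$

Apply the induction hypothesis to $\tilde\Lambda$ with radius $20mb\rho$. This gives a set $\tilde\Lambda'\supset C_0$. Let $A'$ be the union of $\{x_1<0\}$, $\{0\}\times\tilde\Lambda'$, the terraces $\{n\}\times C_n$ for $1\le n\le k$, and the part of $\prod_iZ_i(\rho)$ with $x_1>k$. The required inclusions hold.

Consider a cube $I\times Q$ of side $b$. If $I$ meets $Z_1(\rho)$ above $k$, it misses $(-\infty,k]$, and $A'$ is a box there. Otherwise let $n\ge1$ be the largest index for which $C_n$ meets $Q$. Then $Q\subset C_{n-1}$, so in the cube $A'$ equals $\{x_1<n\}\cup(\{n\}\times(C_n\cap Q))$, a member of $\mathcal P_2$. If there is no such $n$, it equals $\{x_1<0\}\cup(\{0\}\times\tilde\Lambda')$, which is locally in $\mathcal P_{j+1}$. ∎

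For the rest of (A), *connected* means connected by steps of length at most $R$, and diameters are taken in the maximum norm. Define

$$m_0=\ell_0=d^4,\qquad m_{i+1}=\lfloor e^{m_i/d^3}\rfloor,\qquad \ell_{i+1}=m_{i+1}^{4d}.\tag{9}$$

Then $m_{i+1}\ge200\ell_i$ and $(10\ell_{i+1})^d\le e^{m_i/2}$. For $i\ge1$ we have $m_{i+1}^{1/4}\ge\exp(m_i^{1/4})$, so $L<\ell_r$.

A cube of side $\ell_i$ is *bad for $A$* if it meets a connected set grown on $A$ whose diameter lies in $[\ell_i,3\ell_i]$. This depends only on $A$ and the fields in the concentric cube of side $9\ell_i$. The components of a grown set are themselves grown. By stopping when a component first reaches diameter $\ell_i$, as in Ref. [11], we see that any connected grown set of diameter at least $\ell_i$ meets a bad cube.

**Lemma 3.** *For $0\le i\le r$ and $A\in\mathcal P_{r-i}$, a cube of side $\ell_i$ is bad for $A$ with probability at most $e^{-m_i}$.*

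*Proof.* For $i=0$ we adapt a device of Ref. [12]. Let $E_0$ be the set of defects in the concentric cube of side $7\ell_0$, and put $k=2R+4$. Let $E_{t+1}$ be the set of sites with at least $\delta z/k$ neighbors in $E_t$.

Counting outward paths shows that a site of $E_k$ has at least $(\delta z/k-k)^k/k!$ defects within distance $k$. Among these, $cd^4$ are more than $2R$ apart, so the corresponding events are independent. A union bound gives $E_k=\emptyset$ except with probability $e^{-cd^5}$.

In that case $E_0\cup\dots\cup E_{k-1}$ is closed. By Lemma 1 it contains every set $W$ grown on $A$ inside the larger cube, so each site of $W$ is within distance $k$ of a defect. Suppose $W$ is connected with diameter at least $\ell_0$. A maximal $2R$-separated family of those defects has at least $cd^4$ points and is connected by steps of bounded length. There are $d^{O(n)}$ such sets of $n$ points through a given site, so this also has probability at most $e^{-cd^5}$.

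For the inductive step write $\ell=\ell_i$ and $m=m_{i+1}$. Take $A\in\mathcal P_{r-i-1}$ and a cube of side $\ell_{i+1}$. Given cubes $Q_1,\dots,Q_t$ of side $\ell$, let $A_t$ be the set of Lemma 2 with $b=9\ell$ and $\rho=12\ell$, where the $Y_i$ are the coordinates of one corner of each cube. Put $A_0=A$.

Call $Q_1,\dots,Q_m$ a *chain* if they lie within distance $4\ell_{i+1}$ of the given cube and each $Q_{t+1}$ is bad for $A_t$. A bad cube is not contained in $A_t$, so the cubes of a chain depend on disjoint sets of fields. Each $A_t$ is locally in $\mathcal P_{r-i}$. A chain therefore exists with probability at most $[(10\ell_{i+1})^de^{-m_i}]^m\le e^{-m}$.

If there is no chain, some $A_t$ has no bad cube in this region. Let $W$ be a connected set in the region that is grown on $A$. Then $W\setminus A_t$ is grown on $A_t$, so its components have diameter less than $\ell$. The rest of $W$ lies in $Y^{\rho'}$, with $\rho'\le m^{2d+1}$. Each coordinate projection of $W$ has gaps of at most $R$ and is covered by $m$ intervals of length $2(\rho'+\ell+R)$. Hence $W$ has diameter at most $m^{2d+3}<\ell_{i+1}$. ∎

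Apply Lemma 3 with $A=\emptyset$, and let $i<r$ be the largest index with $10\ell_i\le L$. Except with probability $\sum_k e^{-m_k/2}$, the torus has no bad cube of side $\ell_i$, and for each $k<i$ no bad cube of side $\ell_k$ lies within distance $\ell_{k+1}$ of the origin. The component of $\{f_x>f^*\}$ at the origin then has diameter less than $\ell_0$. By the first part of the last proof it is empty, unless a defect lies within a bounded distance or an event of probability $e^{-cd^5}$ occurs. This proves (A).

We now turn to (B), with fresh notation. Choose $0<\varepsilon<w<w'<1$ with $1-w+2\varepsilon<\alpha$ and $\Delta(w')<G(H)$. Let

$$\tilde\Theta(u)=w'u+\max_{u'\le u}[\Theta(u')-w'u'].$$

The integral $\int_0^q(u-\tilde\Theta)\,du$ increases up to $q=p_-$ and decreases from there to $p_0$. At $p_+$ it exceeds its value at $p_-$ by at least $G-\Delta(w')>0$.

Take $\delta$ small and then $N\ge1/(\varepsilon\delta)$ large, both independent of $d$. Put $\vartheta_k=\tilde\Theta(k/N)+5\delta$, and let $n<N$ be the first maximizer of $\sum_{k\le n}[(k-\frac12)/N-\vartheta_k]$. Then $n/N>p_0$, and the sums

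$$\eta_j=\sum_{j<k\le n}\big[(k-\tfrac12)/N-\vartheta_k\big]$$

are positive for $0\le j<n$. Replace $\vartheta_k$ by $\max(\vartheta_k,\,c_0+w'k/N)$, with $c_0$ chosen to make $\eta_0=0$. This changes only an initial segment, on which $\eta_j$ becomes strictly concave in $j$, so the other $\eta_j$ stay positive. A small perturbation with the same total ensures that no nonempty proper subset of the $\vartheta_k$ has a rational sum. We then have

$$\vartheta_k>\Theta(k/N)+4\delta,\qquad\vartheta_{k+1}-\vartheta_k>w/N,\qquad\eta_0=0<\eta_1,\dots,\eta_{n-1}.\tag{10}$$

In particular $p_0<\Theta(n/N)<1$. We prove (B) with $f^*=\Theta(n/N)$. Put $j^*=\lceil(1-w+\varepsilon)d\rceil+n$, which is at most $d$.

We describe an interface with normal $v\in\mathbb R^d$ by the positions $b_1,\dots,b_n$ of its levels. Its energy is convex in these variables, a fact known as displacement convexity [13]. With $e$ running over the $z$ unit vectors, let

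$$\mathcal E_v(b)=\frac12\sum_{k,k',e}\max(b_k,\,b_{k'}+v\cdot e)-zN\sum_k\vartheta_kb_k .\tag{11}$$

The hyperplanes $v\cdot\xi=0$, for $\xi\in\mathbb Z^d$ with $0<|\xi|_1\le2n$, divide $\mathbb R^d$ into closed *chambers*.

**Lemma 4.** *$\mathcal E_v$ has a unique minimizer $b(v)$ with $b_1=0$. On each chamber $b_k(v)=v\cdot\xi_k$ with $\xi_k\in\mathbb Z^d$ and $|\xi_k|_1<n$, and $b_{k'}+v\cdot e-b_k$ does not change sign. If the $|v_i|$ take at least $j^*$ distinct values, then for each $k$ at least $zN[\Theta(k/N)+3\delta]$ pairs $(e,k')$ satisfy*

$$b_{k'}+v\cdot e<b_k.\tag{12}$$

*Proof.* Since $\eta_0=0$, adding a constant to $b$ leaves $\mathcal E_v$ unchanged. At the indicator of a set $I$ of levels, $\mathcal E_0\ge zN\eta_{n-|I|}$. Integrating over the level sets of $b$ gives $\mathcal E_0\ge c'(\max b-\min b)$ with $c'>0$. Also $\mathcal E_v-\mathcal E_0$ is bounded. So minimizers exist and are locally bounded in $v$.

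At a minimizer, join $k$ to $k'$ if $b_k=b_{k'}+v\cdot e$ for some $e$. If this graph had a proper component $I$, the energy would be locally affine along the indicator of $I$, with irrational and hence nonzero slope. So the graph is connected, and $b_k=v\cdot\xi_k$ with $|\xi_k|_1<n$. The convex set of minimizers is thus finite, hence a single point, which depends continuously on $v$. The statements about chambers follow.

Let $s_k$ count the pairs satisfying (12), and let $t_k$ count those giving equality. Varying $b_k$ in both directions gives $s_k\le zN\vartheta_k\le s_k+t_k$. Let $\kappa$ be the largest number of levels sharing one position. Those levels have the same $s_k$ and $t_k$, so their $t_k$ is at least $zw(\kappa-1)$, by Eq. (10). On the other hand, equality at a given level involves at most $n$ values of $|v_i|$. Hence every level has $t_k\le2\kappa(d-j^*+n)\le\kappa z(w-\varepsilon)$. It follows that $\kappa\le1/\varepsilon$ and $t_k\le\delta zN$. ∎

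The droplets will be polytopes grown face by face, as in Refs. [9,10]. The sum of the segments $[-\xi,\xi]$ with $0<|\xi|_1\le2n$ is a polytope whose normal cones at the vertices are the chambers. Let $\mathcal V$ be its set of primitive integer facet normals. Perturbing its support numbers by successive powers of a small rational gives a simple polytope

$$P=\{x: v\cdot x\le g_P(v)\text{ for all } v\in\mathcal V\}.$$

The $d$ normals at any vertex of $P$ are independent and lie in one chamber. Call any subset of them a *cone*.

The data of $P$ have at most $\exp(d^{O(1)})$ digits. By Cramer's rule there is a number $\Gamma$, with $e^{d^3}\le\Gamma\le\exp\exp(d^{O(1)})$, that bounds $|\mathcal V|$, the lengths of the normals, the diameter of $P$ and the inverses of the vertex matrices. It can be chosen so that two more properties hold.

**(P1)** If a point violates no constraint by more than $1/\Gamma$, the constraints with slack at most $1/\Gamma$ there form a cone.

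**(P2)** The face of a cone with fewer than $d$ elements contains a segment of length $1/\Gamma$ on which all other constraints have slack at least $1/\Gamma$.

A *node* is a pair $(x,k)$ with $1\le k\le n$. Distances between nodes are graph distances between their sites, and nodes at distance at most 1 are adjacent. Let $B$ be the set of nodes with $f_x<\Theta(k/N)$ in the ascending state. For $v\in\mathcal V$ define the integer $\varphi_v(x,k)=v\cdot x+b_k(v)$.

For each cone $\tau$ with at least $j^*$ elements, fix a generic positive combination $v_\tau$ of them. Its coordinates have at least $j^*$ distinct absolute values, since otherwise finitely many subspaces of smaller dimension would cover all such combinations. Given $k$, let $k(e)$ be the largest $k'$ satisfying (12) at $v_\tau$, or $0$ if there is none. The *$\tau$-parents* of $(x,k)$ are the nodes $(x+e,k(e))$ with $k(e)\ge1$. Lemma 4 gives a third property.

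**(P3)** Passing to a $\tau$-parent lowers $\varphi_v$ for some $v\in\tau$. It does not raise $\varphi_v$ for any $v$ in a cone containing $\tau$.

Call $(x,k)$ *polluted* if fewer than $z[\Theta(k/N)+2\delta]$ of its neighboring sites satisfy $\theta_{x+e}\le\Theta(k(e)/N)$. This is rare, by Lemma 4 and Hoeffding's inequality. A neighbor that satisfies the inequality is up unless the corresponding parent lies in $B$. So an unpolluted node of $B$ has at least $2\delta z$ parents in $B$.

A *$\tau$-obstacle* is a finite connected set of nodes, each of which is polluted or has at least $2\delta z$ parents in the set. The next lemma combines Toom's erosion argument [14] with the islands of Gács, in the form given in Ref. [15].

**Lemma 5.** *Uniformly in $\tau$, it is rare that a $\tau$-obstacle contains a node at the origin. For $\rho\ge C$, the probability that one of diameter at least $\rho$ does so is at most $\exp(-e^{c\sqrt{\ln\rho}})$.*

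*Proof.* Regard the inequalities (12) that hold at $v_\tau$ as a system in the unknowns $v_i$ and $b_k$. Axes with the same pattern of inequalities can share one unknown. This leaves one of finitely many solvable systems, depending only on $n$. So there is an integer solution $(\lambda_i,\mu_k)$ bounded by a constant $A\geq 1$. The time $t(x,k)=\lambda\cdot x+\mu_k$ drops by at least 1 from a node to a parent.

Split the axes into $M=\lceil1/\delta\rceil$ groups of at most $\delta d+1$ axes each. Put $C_0=20A^2M$ and

$$\rho_1=10,\qquad\gamma_i=C_0\rho_i,\qquad\beta_i=2^iC_0\gamma_i,\qquad\rho_{i+1}=50\beta_i .$$

Let $X_0$ be the set of sites carrying a polluted node. An *island of rank $i$* is a subset of $X_{i-1}$ of diameter at most $\rho_i$, at distance more than $\beta_i$ from the rest of $X_{i-1}$. Removing these islands leaves $X_i$.

A point of $X_i$ has a partner in $X_{i-1}$ at distance between $\rho_i/2$ and $2\beta_i$. Iterating gives $2^i$ points of $X_0$ at mutual distances at least 3, and pollution at such points is independent. If $V(\rho)$ is the volume of a ball, then

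$$\mathbb P(0\in X_i)\le\Big[e^{-cd}\prod_{l\ge1}V(2\beta_l)^{2^{-l}}\Big]^{2^i}\le e^{-c'd\,2^i}.\tag{13}$$

Here the product is $e^{o(d)}$, because $V(\rho)\le\min\{(2d+1)^\rho,(2\rho+1)^d\}$ and $\ln\beta_l=O(l^2)$.

Start from the polluted nodes on islands of rank at most $i$, and repeatedly add every node with at least $2\delta z$ parents already present. Call the result $K_i$, with $K_0=\emptyset$. By induction on $t$, every obstacle almost surely lies in some $K_i$. We claim that $K_i\setminus K_{i-1}$ lies within distance $\gamma_i$ of the islands of rank $i$. We use induction on $i$ and on the round in which a node is added.

A node of $K_i\setminus K_{i-1}$ that is not on such an island has a parent in $K_i\setminus K_{i-1}$ from an earlier round. Unless the node is adjacent to $K_{i-1}$, this parent can be chosen along an axis outside any prescribed group. From a node $(x,k)$ we thus obtain $M$ backward paths, one for each group, ending on islands of rank $i$. By induction they stay within distance $\gamma_i+1$ of such islands, so they all end on the same one.

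Fix a node $(x_0,k_0)$ on that island. Each path has at most

$$Y=t(x,k)-t(x_0,k_0)+A\rho_i+2A$$

steps. Since $t$ decreases along a path, the path spends at most $4A\gamma_l$ steps within distance $\gamma_l+1$ of one island of rank $l<i$. It needs at least $\beta_l/2$ steps to reach another. So at most $4A\rho_i+8AY/C_0$ of its steps start next to $K_{i-1}$. The other steps leave unchanged the part of $\lambda\cdot x$ that belongs to the path's group. Summing over the groups,

$$Y-A\rho_i-4A\le\lambda\cdot(x-x_0)\le M\big(5A^2\rho_i+8A^2Y/C_0\big).$$

This gives $Y\le\gamma_i$ and proves the claim.

By another induction on $i$, the $\gamma_l$-neighborhoods of the islands of ranks $l\le i$ form components of diameter at most $4\gamma_i$. A larger obstacle at the origin therefore requires a point of $X_{l-1}$ within distance $2\beta_l$ of the origin, for some $l>i$. Any obstacle at the origin requires this for some $l\ge1$. Both assertions now follow from Eq. (13). ∎

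For $g\in\mathbb Z^{\mathcal V}$, the *droplet* $D(g)$ is the set of nodes with $\varphi_v\le g(v)$ for all $v$. It has *size $s$* and *order $j$* if, for some center $y\in\mathbb R^d$,

$$|g(v)-v\cdot y-s\,g_P(v)|\le j+1\qquad\text{for all }v .$$

We use only $s\ge\Gamma^{100}$ and $j\le d+1$. The droplet is *filled* if $B\cap D(g)$ contains no connected set of diameter at least $\sqrt s$. Write $g^v$ for $g$ with its entry at $v$ lowered by one.

Let $\mathcal N(g,\rho)$ be the event that no obstacle, for any cone, with diameter in $[\sqrt s,\rho]$ meets $D(g)$. It is increasing in the fields $h$ and depends only on those within distance $\rho+1$ of $D(g)$. By Lemma 5 and $\ln s\ge d^3$, it fails with probability at most $s^{-4^{d+3}}$.

**Lemma 6.** *(a) If $D(g)$ is filled, each component of $B\cap D(g)$ is an obstacle. Consequently a droplet $D(g')\subset D(g)$ of smaller size is filled on the event $\mathcal N(g',\sqrt s)$.*

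*(b) Let $\tau\subset\mathcal V$ be either a cone with $j^*$ elements or not a cone. If $D(g^v)$ is filled for every $v\in\tau$ and $\mathcal N(g,4\sqrt s)$ holds, then $D(g)$ is filled.*

*Proof.* Let $U$ be the ball of radius $5\sqrt s$ about a node of $D(g)$. By (P1), the normals $v$ for which $\varphi_v\ge g(v)$ somewhere in $U$ lie in one cone $\tau'$ with $d$ elements. By (P3), within $U$ the $\tau'$-parents of a node of $D(g)$ are in $D(g)$. This gives (a).

For (b), suppose $B\cap D(g)$ contains a path with diameter in $[\sqrt s,\sqrt s+1]$, and center $U$ on it. Use $\tau$-parents if $\tau\subset\tau'$, and $\tau'$-parents otherwise. Within $U$, passing to a parent preserves $D(g)$ and each $D(g^v)$.

A node of $D(g)\cap U$ that lies in none of the $D(g^v)$, $v\in\tau$, has $\varphi_v=g(v)$ for all $v\in\tau$. This forces $\tau\subset\tau'$, and then by (P3) each of its parents lies in one of these filled droplets. So every chain of parents in $B$ that starts on the path stays within distance $\sqrt s+1$ of it. The path and these chains form an obstacle with diameter in $[\sqrt s,4\sqrt s]$, a contradiction. ∎

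Thus faces of codimension $j^*$ need no nucleation. Each lower codimension costs one exponential. Put $s_{j^*}=\Gamma^{100}$ and $s_j=\exp(s_{j+1}^{2d})$.

**Lemma 7.** *Let $\tau$ be a cone with $j\le j^*$ elements, and let $D(g)$ have order $j$ and size $s\ge s_j$. There is an increasing event of probability at least $1-s^{-4^{j+2}}$, depending on the fields within distance $s$ of $D(g)$, on which $D(g)$ is filled whenever all $D(g^v)$ with $v\in\tau$ are filled.*

*Proof.* The case $j=j^*$ is Lemma 6(b), and we proceed downwards in $j$. By (P2) there are $\lfloor s^{1/4}\rfloor$ points $y$, at mutual distances at least $s^{2/3}$, with $v\cdot y=g(v)$ for $v\in\tau$ and $v\cdot y<g(v)$ for all other $v$. For each such $y$ consider

$$g_\lambda(v)=\lfloor v\cdot y+\lambda\,(g(v)-v\cdot y)\rfloor,\qquad s_{j+1}/s\le\lambda\le1 .$$

These droplets increase to $D(g)$, agree with $g$ on $\tau$, and have size $\lambda s$ and order $j+1$. Interpolate so that each step raises a single entry by one. There are at most $\Gamma^5$ steps per unit of size.

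Consider a step that raises the entry at $v'$ and produces $g'$. Require $\mathcal N(g',\sqrt s)$. By Lemma 6(a), the droplets $D(g'^{\,v})\subset D(g^v)$ with $v\in\tau$ are then filled. Require also the event attached to $\tau\cup\{v'\}$ and $g'$. This comes from the induction hypothesis if that set is a cone, and from Lemma 6(b) otherwise. On these two events, $D(g')$ is filled if the preceding droplet is. At size $u$ they fail with probability at most $2u^{-\kappa}$, where $\kappa=4^{j+3}$.

Call $y$ *successful* if $\theta\le0$ on all sites within distance 1 of its first droplet, and the events for all its steps of size at most $\sqrt s$ hold. The first condition makes that droplet disjoint from $B$. It has probability at least $2s^{-1/8}$, by the choice of $s_j$. The second has probability at least $1/2$. Both are increasing, so by Harris's inequality $y$ is successful with probability at least $s^{-1/8}$.

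Different points $y$ use disjoint sets of fields. The required event is that some $y$ is successful and that, for every $y$, the events for all steps of size above $\sqrt s$ hold. It fails with probability at most

$$e^{-s^{1/8}/2}+C\Gamma^5s^{1/4}s^{-(\kappa-1)/2}\le s^{-\kappa/4}.\qquad∎$$

The quantity $2\ln\ln\ln s_j$ is at most exponentiated at each stage, so $\log^*s_0\le j^*+O(\log^*d)$. Since $1-w+2\varepsilon<\alpha$, a droplet of size $s_0$ centered at the origin fits in the torus, together with the fields on which its event depends. By Lemma 7 with $\tau=\emptyset$, it is filled with probability at least $1-s_0^{-16}$.

If $(0,n)\in B$, its component in this droplet is then an obstacle. No constraint is tight near the center, so in Lemma 6(a) we may use one fixed cone. By Lemma 5, the event $\{f_0<\Theta(n/N)\}$ is rare. This proves (B) and the theorem.

The result makes no claim at $H=H_\alpha$ itself and gives no rate of convergence. It shows that the agreement between large-$z$ Bethe lattices and mean field theory extends to hypercubic lattices up to sizes that are towers of height $o(d)$, and that Eq. (4) replaces the spinodal condition beyond them.

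---

[1] J. P. Sethna *et al.*, Phys. Rev. Lett. **70**, 3347 (1993).

[2] D. Dhar, P. Shukla and J. P. Sethna, J. Phys. A **30**, 5259 (1997).

[3] X. Illa, P. Shukla and E. Vives, arXiv:cond-mat/0511540.

[4] M. L. Rosinberg, G. Tarjus and F. J. Pérez-Reche, arXiv:0809.3774.

[5] S. Sabhapandit, D. Dhar and P. Shukla, arXiv:cond-mat/0204618.

[6] S. K. Nandi, G. Biroli and G. Tarjus, arXiv:1507.06422.

[7] J. Ding, P. Yang and Z. Zhuang, arXiv:2410.20457. For bootstrap growth among obstacles see also J. Gravner and A. E. Holroyd, arXiv:1705.01652.

[8] V. Koval and Y. Peres, arXiv:2611.33087.

[9] R. H. Schonmann, Ann. Probab. **20**, 174 (1992); R. Cerf and F. Manzo, Stochastic Process. Appl. **101**, 69 (2002).

[10] P. Balister, B. Bollobás, R. Morris and P. Smith, arXiv:2203.13806 and arXiv:2203.13808.

[11] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[12] J. Balogh, B. Bollobás and R. Morris, Combin. Probab. Comput. **18**, 17 (2009).

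[13] E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, arXiv:0706.0133; R. El-Khatib, N. Macris, T. Richardson and R. Urbanke, arXiv:1701.04651.

[14] A. L. Toom, in *Multicomponent Random Systems* (Dekker, New York, 1980).

[15] B. Durand, A. Romashchenko and A. Shen, arXiv:0910.2415.
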